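\documentclass[aps,pra,amssymb,amsfonts]{revtex4}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\EE}{\mathbb E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Interaction and (un)correlated disorder in long half-filled chains: half-delocalization in Fock space and global entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenstates of a half-filled XXZ chain with anisotropy $\Delta$ and random on-site energies of strength $d$ and power spectrum $k^{-\alpha}$. Delocalization is measured by the dimension $D$, the Shannon entropy per site of an eigenstate in the site basis. Quantum correlations are measured by the global entanglement $Q$. For $0\le\alpha<1$, which includes uncorrelated disorder, we prove that all but an exponentially small fraction of the eigenstates have $D\ge\frac12-O(d^{1/12})$ when the interaction is weak enough. The allowed interaction does not depend on the length of the chain. Thus, at weak disorder, typical interacting eigenstates spread over at least about the square root of the number of configurations. For $\alpha\ge1$ and disorder of any strength, long chains have $D\ge\frac14-O(|\Delta|^{1/10})$ for typical eigenstates and $Q\ge1-O(|\Delta|^{2/7})$ on average. Without interaction, the averages of $1-D$ and $1-Q$ bound each other for arbitrary on-site energies, and both vanish in long chains when $\alpha\ge1$.
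\end{abstract}

\maketitle

\section{Introduction}

Uncorrelated disorder localizes a particle on a chain \cite{Anderson}, while long-range correlations in the disorder can extend it \cite{Moura}. At a finite density of interacting particles, a corresponding question is how many of the $N$ particle configurations take part in an eigenstate. Dukesz, Zilbergerts and Santos \cite{DZS} examined this for a half-filled XXZ chain of twelve sites. They found strongly delocalized and highly entangled eigenstates at weak interaction and weak disorder, and observed that the two properties are related but do not always vary together. Later numerical work suggests that the number of participating configurations grows as $N^D$, with $D=1$ at weak disorder and $D<1$ at strong disorder \cite{DeLuca,Mace}.

Analytical results are scarcer. The arguments for $D>0$ in Refs.~\cite{Roy,Alfaro} concern free particles, and their extension to interacting ones rests on physical grounds. Rigorous work on interacting chains has concentrated on localization, for a fixed number of particles \cite{AW}, in a fixed energy interval \cite{EK}, or at strong disorder under an assumption on level spacings \cite{Imbrie}. Relations between delocalization and global entanglement have been derived for random vectors or under statistical assumptions on the components \cite{Viola,Giraud}. Free fermions give determinantal measures, whose entropy has known lower bounds \cite{LyonsSteif,Anari,Alishahi} and continuity properties \cite{Meszaros}. In particular, Ref.~\cite{Anari} guarantees half the sum of the one-site entropies for such measures. These results do not apply to interacting eigenstates.

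Here we prove bounds that hold at fixed interaction in arbitrarily long chains. The difficulty is that the level spacing is exponentially small in the length, so an interacting eigenstate need not be close to a free one. We use only the fact that it is stationary. Deriving an entropy bound from stationarity and an uncertainty relation is an idea of Anantharaman and Nonnenmacher \cite{AN}, who applied it to eigenfunctions on negatively curved manifolds and coined the term half-delocalization. We find that:
(i) without interaction, the averages of $1-D$ and $1-Q$ control each other for every choice of on-site energies (Theorem~\ref{free});
(ii) with weak interaction and weak disorder, either uncorrelated or with $\alpha<1$, typical eigenstates have $D\ge\frac12-\varepsilon$ (Theorem~\ref{half}, our main result);
(iii) with weak interaction and $\alpha\ge1$, they have $D\ge\frac14-\varepsilon$ and $Q\ge1-\varepsilon$ however strong the disorder is (Theorem~\ref{quarter}).
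We know of no earlier proof that $D$ exceeds an explicit constant for typical eigenstates of this interacting disordered chain. We do not reach the expected value $D=1$ when $\Delta\ne0$.

Section~II introduces the model, the measures and two general estimates. Section~III treats free particles and Sec.~IV interacting ones. Section~V discusses the scope of the results.

\section{Model and Measures of Delocalization and Entanglement}

\subsection{Model}

We take an open chain of even length $L$, with the exchange coupling as the unit of energy:
\begin{equation}
H=H_f+V,\qquad
H_f=\sum_{n=1}^L\omega_nS^z_n+\sum_{n=1}^{L-1}(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}),\qquad
V=\Delta\sum_{n=1}^{L-1}S^z_nS^z_{n+1}.
\end{equation}
The Jordan-Wigner transformation maps $H_f$ to free fermions. Their one-particle matrix $h_L$ has diagonal $\omega_n$ and nearest-neighbor entries $1/2$. Let $\Gamma(u)$ be the action of a one-particle unitary $u$ on Fock space. Up to a phase, $e^{-iH_ft}=\Gamma(u(t))$ with $u(t)=e^{-ih_Lt}$.

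When the fields are given on all of $\mathbb Z$, $h$ denotes the one-particle operator of the infinite chain. The two bonds leaving $[1,L]$ have Hilbert-Schmidt norm $1$, so Duhamel's formula gives
\begin{equation}\label{ends}
\|e^{-iht}P_{[1,L]}-u(t)\|_\HS\le t ,
\end{equation}
where $P_I$ projects on the sites of $I$.

The half-filled sector has dimension $N=\binom{L}{L/2}\ge2^L/(L+1)$. By ``the eigenstates'' we mean any orthonormal eigenbasis of this sector, and an overline denotes the average over it. The letter $C$ stands for absolute constants.

\subsection{On-site energies}

As in Refs.~\cite{Moura,DZS}, we take
\begin{equation}\label{fields}
\omega_n=d\,\mathcal N\sum_{k=1}^{L/2}k^{-\alpha/2}\cos\Big(\frac{2\pi nk}{L}+\phi_k\Big),\qquad \alpha\ge0 .
\end{equation}
The phases are independent and uniform, and $\mathcal N$ is fixed by $\sum_{n=1}^L\omega_n^2=Ld^2$. The sequence changes character at $\alpha=1$ \cite{Petersen,Pires}.

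For $\alpha\ge1$ it becomes locally flat. Define the roughness $\sigma$ by $\sigma^2=L^{-1}\sum_{n<L}(\omega_{n+1}-\omega_n)^2$. We always have $\sigma\le2d$. For all phases, Parseval's identity gives
\begin{equation}\label{rough}
\sigma^2\le Cd^2\,\frac{\sum_{k\le L/2}k^{-\alpha}(k/L)^2}{\sum_{k<L/2}k^{-\alpha}},
\end{equation}
which tends to zero as $L\to\infty$ if $\alpha\ge1$.

For $0\le\alpha<1$, the \emph{limit field} is the centered stationary Gaussian sequence with variance $d^2$ and spectral density proportional to $|k|^{-\alpha}$ on $[-\pi,\pi]$. At $\alpha=0$ its entries are independent. Extend (\ref{fields}) periodically. For every bounded continuous function $\Psi$ of finitely many fields,
\begin{equation}\label{local}
\frac1L\sum_{n=1}^L\Psi(\omega_{n+\,\cdot})\longrightarrow\EE\,\Psi(\text{limit field})\quad\text{in probability.}
\end{equation}
To see this, note that $\mathcal N$ is asymptotically deterministic and that each mode carries a vanishing fraction $w_k$ of the variance. By Lindeberg's theorem, any two windows of fixed size are asymptotically jointly Gaussian. Covariances at fixed distance are Riemann sums for those of the limit field. The mean square of the covariance over all distances is $O(d^4\sum_kw_k^2)\to0$, so all but $o(L^2)$ pairs of windows are asymptotically independent. Hence the mean of the left side converges and its variance vanishes. For independent Gaussian fields, (\ref{local}) is the ergodic theorem.

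\subsection{Delocalization}

Let $p(x)=|\langle x|\psi\rangle|^2$, where $x\in\{\pm1\}^L$ labels the site basis. We use
\begin{equation}
\cS(\psi)=-\sum_xp(x)\log_2p(x),\qquad D(\psi)=\cS(\psi)/L .
\end{equation}
The number $2^{\cS}\ge N^D$ is the entropic count of principal components. By Fano's inequality, a set of configurations that carries weight $1-w$ has at least $2^{(D-w)L-1}$ elements. Reference~\cite{DZS} used instead $\mathrm{NPC}=1/\sum_xp(x)^2$, which is at most $2^{\cS}$. All entropies are in bits, and $\sH(\cdot|\cdot)$ denotes conditional von Neumann entropy.

\subsection{Global entanglement}

For a state of fixed particle number, the measure of Meyer and Wallach \cite{MW} is
\begin{equation}
Q=1-\frac1L\sum_ng_n^2,\qquad g_n=\langle\psi|\sigma^z_n|\psi\rangle .
\end{equation}
The entropy of a sign with mean $g$ lies between $1-g^2$ and $1-g^2/(2\ln2)$. Subadditivity therefore gives, for any interaction,
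\begin{equation}\label{easy}
1-D\ge\frac{1-Q}{2\ln2}.
\end{equation}

\subsection{Stability and counting}

Let $\|W\|_{1\to1}=\max_x\sum_y|\langle y|W|x\rangle|$. For unitary $W$ and $1\le p\le2$, Riesz-Thorin interpolation gives $\|W\psi\|_p\le\|W\|_{1\to1}^{2/p-1}\|\psi\|_p$. Differentiating at $p=2$, as in Ref.~\cite{MU}, we obtain
\begin{equation}\label{RT}
\cS(W\psi)\le\cS(\psi)+2\log_2\|W\|_{1\to1}.
\end{equation}

\begin{lemma}\label{stable}
(a) For any state $\psi$ and one-particle unitary $w$,
$\cS(\Gamma(w)\psi)\le\cS(\psi)+3L^{2/3}\|w-1\|_\HS^{2/3}$.

(b) For any eigenstate $\psi$ of $H$ and $t\ge0$,
$\cS(e^{-iH_ft}\psi)\le\cS(\psi)+C|\Delta|(1+t)^3L$.
\end{lemma}

\begin{pf}
(a) Put $m=\|w-1\|_\HS^2$. In the state $\Gamma(w)|x\rangle$, let $k$ count the particles on the sites that are empty in $x$. The Hamming distance from $x$ is then $2k$. Let $K$ be the one-body density matrix restricted to those sites. Then $\tr K\le m$ and $\EE\lambda^{2k}=\det[1+(\lambda^2-1)K]\le e^{\lambda^2m}$. By Cauchy-Schwarz,
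\[
\Big(\sum_y|\langle y|\Gamma(w)|x\rangle|\Big)^2\le\EE\lambda^{2k}\,(1+1/\lambda)^L\le e^{\lambda^2m+L/\lambda}.
\]
Choose $\lambda=(L/m)^{1/3}$ and use (\ref{RT}) with $2/\ln2<3$.

(b) The commutator of $h_L$ with the position operator has norm at most $1$. Hence $\sum_z(z-n)^2|u_{zn}(t)|^2\le t^2$. Cauchy-Schwarz with weights $1+(z-n)^2/t^2$ gives
\begin{equation}\label{l1}
\Big(\sum_z|u_{zn}(t)|\Big)^2\le2(1+\pi t).
\end{equation}
Creation and annihilation operators on a site have $1\to1$ norm one. So each freely evolved $S_n^z$ has $1\to1$ norm at most $C(1+t)$, and $V(t)=e^{-iH_ft}Ve^{iH_ft}$ has norm at most $C|\Delta|(1+t)^2L$. The unitary $W=e^{-iH_ft}e^{iHt}$ solves $\dot W=iV(t)W$, whence $\ln\|W\|_{1\to1}\le C|\Delta|(1+t)^3L$. Since $W\psi$ equals $e^{-iH_ft}\psi$ up to a phase, (\ref{RT}) applies.
\end{pf}

\begin{lemma}\label{count}
Divide the chain into subsystems, and let the Hermitian operator $F$ be diagonal in a product basis. Suppose that changing the basis state of subsystem $i$ changes $F$ by at most $c_i$. For $a>0$, any orthonormal family has at most $2^L\exp(-2a^2/\sum_ic_i^2)$ members with $\langle F\rangle\ge2^{-L}\tr F+a$.
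\end{lemma}

\begin{pf}
Subtract the mean, so that $\tr F=0$. Jensen's inequality and the bounded-differences estimate \cite{McD} give
$\sum_je^{\lambda\langle F\rangle_j}\le\tr e^{\lambda F}\le2^Le^{\lambda^2\sum_ic_i^2/8}$.
Take $\lambda=4a/\sum_ic_i^2$.
\end{pf}

\section{Non-interacting Particles}

\begin{theorem}\label{free}
Let $\Delta=0$ and let the fields be arbitrary. Take as eigenstates the Slater determinants of the orbitals of $h_L$. Then
\[
\frac{1-\overline Q}{2\ln2}\le1-\overline D\le5\Big(1-\overline Q+\frac1L\Big)^{1/6}.
\]
\end{theorem}

A Slater determinant on $n$ sites with one-body density matrix $(1+G)/2$ has $G^2=1$. Its configurations have probabilities \cite{Lyons}
\begin{equation}\label{dpp}
p_G(s)=2^{-n}\det(1+\hat sG),\qquad \hat s=\mathrm{diag}(s_1,\dots,s_n).
\end{equation}
Conditioning on one site preserves this form \cite{Lyons}. We measure the sites one at a time, choosing at each step one that is nearly unbiased and weakly correlated with the rest.

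\begin{lemma}\label{entropy}
Let $G$ be real symmetric with $G^2=1$, and put $\Phi=\sum_{x,z}G_{xz}^4$. The entropy of $p_G$ is at least $n-3n^{5/6}\Phi^{1/6}$.
\end{lemma}

\begin{pf}
We use induction on $n$. Put $f=\Phi/n$. If $f\ge2^{-8}$, the bound is negative and there is nothing to prove. This covers $n=1$.

Otherwise choose a site $y$ with $\sum_xG_{xy}^4\le f$. Write
\[
g=G_{yy},\qquad v=1-g^2,\qquad w=(G_{xy})_{x\ne y},\qquad r=\sum_xw_x^4 .
\]
Then $g^4+r\le f$, so $|g|\le1/4$, $v\ge15/16$ and $\sqrt r\le1/16$. Let $G_0$ be $G$ without row and column $y$.

The sign $s_y$ has mean $g$. Taking a Schur complement in (\ref{dpp}) shows that, given $s_y$, the other signs have law $p_{G'}$ with
\[
G'=G_0-c\,ww^T,\qquad c=1/(s_y+g).
\]
The identities $|w|^2=v$, $G_0w=-gw$ and $G_0^2+ww^T=1$ imply $G'^2=1$. Averaging over $s_y$ gives
\[
\EE c=0,\qquad\EE c^2=1/v,\qquad\EE c^3=-2g/v^2,\qquad\EE c^4=(1+3g^2)/v^3 .
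\]
The matrix $(G_{xz}^2)$ is doubly stochastic, so its norm is at most $1$, as is that of $G_0$. With sums over $x,z\ne y$, it follows that
\[
\sum G_{xz}^2w_x^2w_z^2\le r,\qquad\Big|\sum G_{xz}w_x^3w_z^3\Big|\le\sum w_x^6\le r^{3/2}.
\]
Expanding the fourth powers of the entries of $G'$, we get
\[
\EE\Phi'\le\Phi-2r+\frac{6r}{v}+\frac{8|g|r^{3/2}}{v^2}+\frac{(1+3g^2)r^2}{v^3}
\le\Phi+4.6\,r\le\Phi\Big(1+\frac{4.6}{n}\Big).
\]
Now use the chain rule, the induction hypothesis, Jensen's inequality and the weighted inequality of arithmetic and geometric means. They show that the entropy falls short of $n$ by at most
\[
g^2+3nf^{1/6}\Big(1-\frac1n\Big)^{5/6}\Big(1+\frac{4.6}n\Big)^{1/6}\le g^2+3nf^{1/6}-0.2f^{1/6}.
\]
Finally, $g^2\le f^{1/2}\le2^{-8/3}f^{1/6}<0.2f^{1/6}$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{free}]
The left inequality is (\ref{easy}). For the real orbitals $\varphi_a$, define
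\begin{equation}\label{B}
B_{xz}=\sum_a\varphi_a(x)^2\varphi_a(z)^2,\qquad\delta=L^{-1}\tr B .
\end{equation}
The matrix $B$ is positive semidefinite and doubly stochastic, so $\tr B^2\le L\delta$.

An eigenstate has $G_{xz}=\sum_a\eta_a\varphi_a(x)\varphi_a(z)$, with occupation signs $\eta_a$ that sum to zero. Such signs are sampled uniformly by pairing the orbitals at random and giving each pair opposite random signs. Independent signs satisfy $\EE(\sum\pm b_i)^4\le3(\sum b_i^2)^2$. Therefore $\overline{G_{xz}^4}\le12B_{xz}^2$ and $\overline\Phi\le12L\delta$. Lemma~\ref{entropy} gives $1-\overline D\le3(12\delta)^{1/6}\le5\delta^{1/6}$.

For $a\ne b$ we have $\overline{\eta_a\eta_b}=-1/(L-1)$. Hence $1-\overline Q=(L\delta-1)/(L-1)$, and $\delta\le1-\overline Q+1/L$.
\end{pf}

With independent signs $\eta_a$, the factor $12$ becomes $3$. Thus, if $O$ is any real orthogonal $\ell\times\ell$ matrix, the $2^\ell$ Slater determinants $|\mathbf n\rangle$ built from its columns satisfy
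\begin{equation}\label{blockmean}
2^{-\ell}\sum_{\mathbf n}\cS(\mathbf n)\ge\ell\,(1-4\delta_O^{1/6}),\qquad\delta_O=\ell^{-1}\sum_{x,a}O_{xa}^4 .
\end{equation}

\section{Interacting Particles}

\subsection{Uncorrelated and weakly correlated disorder}

\begin{theorem}\label{half}
Let $d>0$. Let the fields be independent centered Gaussians of variance $d^2$, or be given by (\ref{fields}) with $0\le\alpha<1$. There are $\Delta_0,c>0$, depending only on $d$ and $\alpha$, for which the following holds with probability tending to one as $L\to\infty$. For every $|\Delta|\le\Delta_0$, all but a fraction $e^{-cL}$ of the eigenstates satisfy
\[
D\ge\tfrac12-Cd^{1/12}.
\]
\end{theorem}

By Lemma~\ref{stable}, free evolution for a bounded time can raise the dimension of an interacting eigenstate only slightly. We will show that this evolution acts approximately on separate blocks and gives the orbitals of each block independent random phases. The first step is to show that such phases produce entropy, whatever the state.

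\subsubsection{Entropy produced by random phases}

Consider a block of $\ell$ sites with orbitals $O$ and Slater basis $|\mathbf n\rangle$, $\mathbf n\in\{0,1\}^\ell$. Let $\mathcal L$ and $\mathcal R$ be the parts of the chain to its left and right. Starting from any state $\psi$ of the chain, apply
\[
U_\theta=\sum_{\mathbf n}e^{-i\theta\cdot\mathbf n}|\mathbf n\rangle\langle\mathbf n|
\]
to the block and measure the block in the site basis, with outcome $X$. Define
\[
f(\theta)=\sH(X|\mathcal L)+\sH(X|\mathcal R),\qquad 0\le f\le2\ell .
\]
The next lemma limits how well the two sides can both predict $X$. It rests on the trade-off used in quantum key distribution: the two sides cannot both learn the phases.

\begin{lemma}\label{mono}
Let $P(\mathbf n)$ be the probability of $|\mathbf n\rangle$ in $\psi$. Then
\[
\int\frac{d^\ell\theta}{(2\pi)^\ell}\,f(\theta)\ge2\sum_{\mathbf n}P(\mathbf n)\cS(\mathbf n)-\ell .
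\]
\end{lemma}

\begin{pf}
Write $M=\sum_{\mathbf n}P(\mathbf n)\cS(\mathbf n)$. Fix $\theta$, and apply $U_{\theta+\pi b}$ with $b$ uniform in $\{0,1\}^\ell$. Averaging over $b$ removes all coherence between different $\mathbf n$. By concavity of conditional entropy, the averaged state has $\sH(X|\mathcal L)\ge M$. The mutual informations obey $I(X{:}b|\mathcal L)\le I(b{:}X\mathcal L)=\ell-\sH(b|X\mathcal L)$. Hence
\begin{equation}\label{left}
\sH(X|\mathcal Lb)\ge M-\ell+\sH(b|X\mathcal L).
\end{equation}
Let $\theta'$ be $\theta$ with $\pi/2$ added to every component. The same argument for $U_{\theta'+\pi b'}$ gives
\begin{equation}\label{right}
\sH(X|\mathcal Rb')\ge M-\ell+\sH(b'|X\mathcal R).
\end{equation}

Both experiments arise from a single state. Add a register $K$ of $\ell$ qubits and form
\[
\sum_{\mathbf n}|\mathbf n\rangle_K\otimes U_\theta|\mathbf n\rangle\langle\mathbf n|\psi\rangle .
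\]
Measuring $\sigma^x$ on every qubit of $K$ gives a uniform outcome $b$ and leaves $U_{\theta+\pi b}\psi$. Measuring $\sigma^y$ gives a uniform outcome $b'$ and leaves $U_{\theta'+\pi b'}\psi$. The measurement of $X$ commutes with both. We may therefore perform it first and give a copy of $X$ to each side.

The uncertainty relation of Ref.~\cite{Berta} states that, for any state of $KAA'$ and two mutually unbiased bases of $K$ with outcomes $b,b'$, one has $\sH(b|A)+\sH(b'|A')\ge\log_2\dim K$. With $A=X\mathcal L$ and $A'=X\mathcal R$, this reads
\[
\sH(b|X\mathcal L)+\sH(b'|X\mathcal R)\ge\ell .
\]
Add (\ref{left}) and (\ref{right}) and average over $\theta$.
\end{pf}

For fixed $\ell$, the functions $f$ obtained from all $O$, $\psi$, $\mathcal L$ and $\mathcal R$ are equicontinuous. This is because conditional entropy has a modulus of continuity in trace distance that does not depend on the conditioning system \cite{Winter}. They therefore form a precompact set of continuous functions on the torus. For $E\in\mathbb R^\ell$ put
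\[
\epsilon_T(E)=\sup_f\Big|\frac1T\int_0^Tf(Et)\,dt-\int\frac{d^\ell\theta}{(2\pi)^\ell}f(\theta)\Big| .
\]
By the Kronecker-Weyl theorem and precompactness, $\epsilon_T(E)\to0$ as $T\to\infty$ whenever the components of $E$ are rationally independent.

\subsubsection{Absence of resonances}

The limit field is ergodic, and its spectral density is bounded below. It is thus the sum of an independent identically distributed Gaussian sequence and another stationary Gaussian sequence independent of it. In particular, any finite set of fields has an absolutely continuous law given all the others. Also, every nonempty open set of patterns on a finite window occurs somewhere, almost surely.

We use two known facts about stationary ergodic fields with $\EE\ln(1+|\omega_0|)<\infty$. If the field is not determined by its values on a half-line, the Lyapunov exponent is positive at almost every energy \cite{Simon83,PF}. If, in addition, $(\omega_0,\omega_1)$ has an absolutely continuous law given the other fields, then $h$ has pure point spectrum almost surely \cite{Simon85,PF}. So in the limit field $h$ has a complete set of real orbitals $\varphi_a$. Their energies $E_a$ are distinct, since the Wronskian of two solutions at the same energy is constant.

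\begin{lemma}\label{indep}
Almost surely, the energies $E_a$ are linearly independent over the rationals.
\end{lemma}

\begin{pf}
\emph{Step 1: the functions $\varphi_a^2$ are linearly independent.}
Fix integers $m,R$. Consider $m$ energies in $[-R,R]$ separated by at least $1/R$, and a stretch of $2m+1$ sites on which $\omega\equiv-R-2$. A nonzero solution at energy $E_a$ has the form $\beta_az_a^x+\gamma_az_a^{-x}$ there, with distinct $z_a>1$. The numbers $z_a^{\pm2}$ and $1$ are all distinct. By Vandermonde's determinant, the squares of any such $m$ solutions are linearly independent on the stretch.

The energies and the normalized initial data range over a compact set. The conclusion therefore persists for all fields in a neighborhood of this constant pattern. Almost surely such a stretch occurs for every $m$ and $R$.

\emph{Step 2: a relation among energies forces one among the $\varphi_a^2$.}
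Fix nonzero integers $k_1,\dots,k_m$ and a site $x$. Freeze all fields except $\tau=\omega_x$. Let $Z$ be the set of tuples $(\tau,E_1,\varphi_1,\dots,E_m,\varphi_m)$, consisting of normalized real eigenpairs at field $\tau$ with distinct energies, such that
\[
\sum_ak_aE_a=0,\qquad\sum_ak_a\varphi_a(x)^2\ne0 .
\]
Give $Z$ the topology of $\mathbb R\times(\mathbb R\times\ell^2)^m$. Any two of its points obey
\[
(E_a'-E_a)\langle\varphi_a',\varphi_a\rangle=(\tau'-\tau)\varphi_a'(x)\varphi_a(x).
\]
If points with $\tau'\ne\tau$ converged to a point of $Z$, then $(E'_a-E_a)/(\tau'-\tau)$ would tend to $\varphi_a(x)^2$. This would give $\sum_ak_a\varphi_a(x)^2=0$, a contradiction. So $\tau$ is locally constant on the separable metric space $Z$, and takes only countably many values there.

The event that $\omega_x$ is one of these values is the projection of a Borel set, and hence is measurable in the completed probability space. It has probability zero because the conditional law of $\omega_x$ has no atoms. Take the union over $m$, $k$ and $x$. Almost surely, a relation $\sum k_aE_a=0$ then implies $\sum k_a\varphi_a(x)^2=0$ at every site, which Step 1 excludes.
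\end{pf}

\subsubsection{Reduction to blocks}

Define $B_{xz}$ by (\ref{B}) for the infinite chain in the limit field, and put $\delta_\infty=\EE B_{00}$. We first bound this number.

In the clean chain, the amplitude to move $k$ sites in time $t$ has modulus $|J_k(t)|\le t^{-1/3}$, where $J_k$ is the Bessel function \cite{Landau}. By Duhamel's formula, the fields change the return amplitude by at most $d\,t$ in root mean square. Positivity of the Fej\'er kernel gives
\[
B_{00}\le\int_0^T\frac2T\Big(1-\frac tT\Big)\,|\langle0|e^{-iht}|0\rangle|^2\,dt .
\]
Thus $\delta_\infty\le C(T^{-2/3}+d^2T^2)$, and the choice $T=d^{-3/4}$ yields
\begin{equation}\label{delta}
\delta_\infty\le Cd^{1/2}.
\end{equation}

Given $\eta,\ell,T$, call an interval $I$ of $\ell$ sites \emph{good} if there are an orthogonal matrix $O$ on $I$ and a vector $E\in\mathbb R^\ell$ such that $u_I(t)=O\,\mathrm{diag}(e^{-iE_at})\,O^T$ satisfies
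\begin{equation}\label{good}
\max_{0\le t\le T}\|(e^{-iht}-u_I(t))P_I\|_\HS^2<\eta\ell,\qquad
\delta_O<\delta_\infty+\eta,\qquad
\epsilon_T(E)<\eta\ell .
\end{equation}

\begin{lemma}\label{blocks}
For every $\eta>0$ there are $\ell$ and $T$ such that, with probability tending to one, disjoint good intervals cover at least $(1-2\eta)L$ sites of the finite chain.
\end{lemma}

\begin{pf}
Start with the limit field. Let $q_a=\|P_I\varphi_a\|^2$, so that $\sum_aq_a=\ell$, and put
\[
\Lambda=\sum_aq_a(1-q_a)=\sum_{x\in I,\;z\notin I}B_{xz}.
\]
Since $\sum_z\EE B_{0z}=1$, dominated convergence gives $\EE\Lambda/\ell\to0$ as $\ell\to\infty$.

Select the $\ell$ orbitals with the largest $q_a$. Their weights sum to at least $\sum_aq_a^2=\ell-\Lambda$. Let $E$ list their energies, and let $Y$ be the isometry that has them as columns. Let $O$ be an orthogonal polar factor of $P_IY$. The singular values $s_i\le1$ of $P_IY$ satisfy $\sum_i(1-s_i^2)\le\Lambda$. It follows that
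\[
\|Y-O\|_\HS^2=2\sum_i(1-s_i)\le2\Lambda,\qquad\|O-P_IY\|_\HS^2\le\Lambda,\qquad\|O-P_IY\|\le1 .
\]
Because $e^{-iht}Y=Y\mathrm{diag}(e^{-iE_at})$, the first quantity in (\ref{good}) is at most $8\Lambda$ for every $T$. The triangle inequality for the entrywise $4$-norm gives
\[
\delta_O^{1/4}\le\Big(\frac1\ell\sum_{x\in I}B_{xx}\Big)^{1/4}+\Big(\frac\Lambda\ell\Big)^{1/4}.
\]
The right side tends to $\delta_\infty^{1/4}$ in probability, by ergodicity. So for large $\ell$ the first two conditions hold with probability above $1-\eta/2$. Fix such an $\ell$. By Lemma~\ref{indep}, $\epsilon_T(E)\to0$ almost surely. For large $T$, the interval is therefore good with probability above $1-\eta$.

Goodness is an open condition on the fields in the product topology. Indeed, in the Dyson expansion of $e^{-iht}|x\rangle$ in the hopping, the term of order $j$ depends continuously on finitely many fields and has norm at most $T^j/j!$. The indicator of goodness thus dominates a bounded continuous function of finitely many fields whose mean exceeds $1-\eta$.

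By (\ref{local}), with probability tending to one, more than $(1-\eta)L$ of the intervals starting in $[1,L]$ are good. One of the $\ell$ grids of spacing $\ell$ contains at least $(1-\eta)L/\ell$ of them. Discard the one that may extend beyond $L$.
\end{pf}

\subsubsection{Proof of Theorem~\ref{half}}

We may assume $d\le1$. Put $\eta=d^{1/2}/4$ and take the good blocks of Lemma~\ref{blocks}. Let $\tilde u(t)$ act as $u_I(t)$ on each good block and as the identity on the other sites. By (\ref{ends}) and (\ref{good}), for $t\le T$ and large $L$,
\[
\|\tilde u(t)-u(t)\|_\HS\le(\eta L+4\cdot2\eta L)^{1/2}+T\le(10\eta L)^{1/2}.
\]
Apply Lemma~\ref{stable}(a) with $w=\tilde u(t)u(t)^\dagger$, and then Lemma~\ref{stable}(b). For every eigenstate $\psi$ and every $t\le T$,
\begin{equation}\label{compare}
\cS(\psi)\ge\cS\big(\Gamma(\tilde u(t))\psi\big)-C\big[\eta^{1/3}+|\Delta|(1+T)^3\big]L .
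\end{equation}

The blocks are intervals and $\Gamma(u_I)$ conserves particle number. Hence $\Gamma(\tilde u(t))$ is a tensor product of spin operators on the blocks, and on block $I$ it is $U_\theta$ with $\theta=E^It$. Let $X_I$ be the outcome on block $I$. Average the chain rule read from the left with the chain rule read from the right, and drop the nonnegative terms of the leftover sites:
\[
\cS\big(\Gamma(\tilde u(t))\psi\big)\ge\frac12\sum_I\big[\sH(X_I|X_{\rm left})+\sH(X_I|X_{\rm right})\big]\ge\frac12\sum_If_I(E^It).
\]
The second inequality is data processing. The outcomes on each side of $I$ result from evolving and measuring that side alone.

Now average over $t\in[0,T]$. Lemma~\ref{mono} and the last condition in (\ref{good}) show that the average is at least
\begin{equation}\label{F}
\langle\psi|F|\psi\rangle-\frac{1+\eta}{2}L',\qquad F=\sum_I\sum_{\mathbf n}\cS(\mathbf n)\,|\mathbf n\rangle\langle\mathbf n|_I ,
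\end{equation}
where $L'\ge(1-2\eta)L$ is the number of sites in good blocks.

By (\ref{blockmean}), $2^{-L}\tr F\ge L'[1-4(\delta_\infty+\eta)^{1/6}]$. Apply Lemma~\ref{count} to $-F$, with $c_I=\ell$ and $a=\eta L$. It shows that $\langle F\rangle\ge2^{-L}\tr F-\eta L$ for all but $2^Le^{-2\eta^2L/\ell}$ eigenstates. For the remaining ones, (\ref{compare}) and (\ref{F}) give
\[
D\ge\tfrac12-4(\delta_\infty+\eta)^{1/6}-C\eta^{1/3}-C|\Delta|(1+T)^3 .
\]
Take $\Delta_0=\eta(1+T)^{-3}$ and $c=\eta^2/\ell$, and use (\ref{delta}) and $N\ge2^L/(L+1)$. \hfill$\Box$

\subsection{Strongly correlated disorder}

When $\alpha\ge1$, the chain is locally clean and there are no localized orbitals from which to build blocks. We use the spreading of wave packets instead. This gives a smaller constant, but the bound is deterministic and its dependence on the parameters is explicit.

\begin{theorem}\label{quarter}
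For arbitrary fields and interaction, let $\kappa=|\Delta|+\sigma+L^{-1/2}$. Then:

(a) $1-\overline Q\le C\kappa^{2/7}$.

(b) All but $2^L\exp(-L^{9/10}/2)$ eigenstates have $D\ge\frac14-C\kappa^{1/10}$.

(c) If $\Delta=0$, the Slater eigenstates have $1-\overline D\le C\kappa^{1/21}$.
\end{theorem}

For the fields (\ref{fields}), $\kappa\le|\Delta|+2d+L^{-1/2}$ at every $\alpha$. For $\alpha\ge1$, Eq.~(\ref{rough}) shows that $\kappa\to|\Delta|$ as $L\to\infty$, whatever the value of $d$.

\begin{pf}
We may assume $\kappa\le1$. Extend the fields by constants outside the chain, so that $\sum_x(\omega_{x+k}-\omega_x)^2\le k^2\sigma^2L$. Compare column $x$ of $e^{-iht}$ with the evolution in the uniform field $\omega_x$. Duhamel's formula, the identity $\sum_kk^2J_k(s)^2=s^2/2$ and (\ref{ends}) give
\begin{equation}\label{spread}
|u_{zx}(t)|\le t^{-1/3}+e_{zx},\qquad\Big(\frac1L\sum_{z,x}e_{zx}^2\Big)^{1/2}\le\sigma t^2+\frac t{\sqrt L}\le\kappa\max(1,t)^2 .
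\end{equation}

(a) Let $T\ge1$, and let $A_x$ be the average over $t\in[0,T]$ of the freely evolved $\sigma_x^z$. The commutator of $V$ with an annihilation operator on a site has norm at most $|\Delta|$. By (\ref{l1}) and Duhamel's formula, the free and interacting evolutions of $\sigma_x^z$ differ in norm by at most $C|\Delta|T^2$ for $t\le T$. An eigenstate therefore has $|g_x|\le|\langle A_x\rangle|+C|\Delta|T^2$.

We can write $A_x=\sum_j\lambda_j\eta_j$. Here the $\lambda_j$ are the eigenvalues of the time-averaged one-particle projector on site $x$, and the $\eta_j$ are the occupation signs of its eigenvectors. Since $\sum_j\lambda_j=1$, the normalized trace of $A_x^2$ in the half-filled sector is $(L\sum_j\lambda_j^2-1)/(L-1)$. Hence
\[
\overline{\langle A_x\rangle^2}\le\sum_j\lambda_j^2=\int_0^T\frac2T\Big(1-\frac tT\Big)|u_{xx}(t)|^2\,dt .
\]
Averaging over $x$ and using (\ref{spread}) gives $1-\overline Q\le C(T^{-2/3}+\kappa^2T^4)$. Take $T=\kappa^{-3/7}$.

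(b) Take $t=\kappa^{-3/10}$ and $u=u(t)$. The probabilities $c_{xy}=|\langle y|\Gamma(u)|x\rangle|^2$ are given by (\ref{dpp}) with $G=u\hat xu^\dagger$. Row $z$ of $1+\hat yG$ has squared norm $2+2y_zG_{zz}$. Hadamard's determinant inequality therefore gives
\begin{equation}\label{had}
\max_yc_{xy}\le2^{-L/2}e^{F(x)/2},\qquad F(x)=\sum_z|G_{zz}|=\sum_z\Big|\sum_n|u_{zn}|^2x_n\Big| .
\end{equation}
Let $p$ and $q$ be the site distributions of $\psi$ and $\Gamma(u)\psi$. As in Ref.~\cite{CP}, $\cS(\Gamma(u)\psi)$ is the relative entropy between $\psi$ and its version dephased in the basis $\Gamma(u)^\dagger|y\rangle$. Measuring $x$ cannot increase this relative entropy, so
\[
\cS(\Gamma(u)\psi)\ge\sum_xp(x)\log_2\frac{p(x)}{\sum_yc_{xy}q(y)}\ge-\cS(\psi)+\frac L2-\frac{\langle F\rangle}{2\ln2}.
\]
By Lemma~\ref{stable}(b), every eigenstate then satisfies $D\ge\frac14-\langle F\rangle/L-C\kappa^{1/10}$.

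Equation~(\ref{spread}) and unitarity give
\[
\frac1L\sum_{z,n}|u_{zn}|^4\le2t^{-2/3}+2\kappa^2t^4\le4\kappa^{1/5}.
\]
By Cauchy-Schwarz, the mean of $F$ over all configurations is at most $2\kappa^{1/10}L$. Flipping one spin changes $F$ by at most $2$. Lemma~\ref{count} with $a=\kappa^{1/10}L$ leaves at most $2^L\exp(-\kappa^{1/5}L/2)$ eigenstates with $\langle F\rangle>3\kappa^{1/10}L$. Finally, $\kappa^{1/5}\ge L^{-1/10}$.

(c) Combine (a) with Theorem~\ref{free}.
\end{pf}

\section{Discussion and Conclusion}

We have bounded the delocalization of half-filled eigenstates uniformly in the length of the chain, for the whole family of disorder considered in Ref.~\cite{DZS}. For $\alpha<1$, typical eigenstates occupy at least $N^{1/2-\varepsilon}$ configurations, in the entropic sense, once the disorder and then the interaction are small enough. The limit $L\to\infty$ is taken before either parameter is sent to zero. For $\alpha\ge1$, no amount of disorder brings the dimension much below $1/4$ at weak interaction.

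For free particles, Theorem~\ref{free} settles how the two measures are related in long chains: $\overline D\to1$ if and only if $\overline Q\to1$. Independent fields localize the orbitals \cite{AWbook}, so both quantities stay below one. For $\alpha\ge1$ both tend to one at every $d$. The gain from correlations seen in Ref.~\cite{DZS} is therefore exponentially large in $L$. At half filling it already occurs at $\alpha=1$, below the one-particle threshold $\alpha=2$ of Ref.~\cite{Moura}.

The constant $1/2$ cannot be raised by sharpening the estimate (\ref{F}). Take two decoupled free blocks with fields $\omega$ and $-\omega$. Their Hamiltonians are opposite up to a sublattice sign. With that sign included, $2^{-\ell/2}\sum_x\pm|x\rangle|x\rangle$ is stationary and has $D=1/2$ exactly, even when the orbitals are fully delocalized. This is a rainbow state of the kind studied in Ref.~\cite{Rainbow}. A proof of $D=1$ must use more than the near stationarity of the entropy under free evolution.

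Three limitations should be stressed. The bounds concern the entropic count $2^{\cS}$, and they do not imply the same lower bounds for $1/\sum_xp(x)^2$. The threshold $\Delta_0$ in Theorem~\ref{half} comes from a compactness argument and is not explicit, and none of the small exponents is claimed to be optimal. Lastly, we have not addressed the dilute limit or the non-monotonic dependence on interaction found numerically in Ref.~\cite{DZS}. Natural next steps are to extend the constant $1/2$ to $\alpha\ge1$ and to treat interactions of order one.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{Moura} F. A. B. F. de Moura and M. L. Lyra, Phys. Rev. Lett. {\bf 81}, 3735 (1998).
\bibitem{DZS} F. Dukesz, M. Zilbergerts, and L. F. Santos, New J. Phys. {\bf 11}, 043026 (2009); arXiv:0810.4560.
\bibitem{DeLuca} A. De Luca and A. Scardicchio, EPL {\bf 101}, 37003 (2013).
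\bibitem{Mace} N. Mac\'e, F. Alet, and N. Laflorencie, Phys. Rev. Lett. {\bf 123}, 180601 (2019).
\bibitem{Roy} S. Roy and D. E. Logan, arXiv:2408.12685.
\bibitem{Alfaro} G. Alfaro Miranda, F. Alet, G. Biroli, L. F. Cugliandolo, N. Laflorencie, and M. Tarzia, arXiv:2510.18545.
\bibitem{AW} M. Aizenman and S. Warzel, Commun. Math. Phys. {\bf 290}, 903 (2009).
\bibitem{EK} A. Elgart and A. Klein, arXiv:2602.01441.
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. {\bf 163}, 998 (2016).
\bibitem{Viola} L. Viola and W. G. Brown, J. Phys. A {\bf 40}, 8109 (2007).
\bibitem{Giraud} O. Giraud, J. Martin, and B. Georgeot, Phys. Rev. A {\bf 76}, 042333 (2007).
\bibitem{LyonsSteif} R. Lyons and J. E. Steif, Duke Math. J. {\bf 120}, 515 (2003).
\bibitem{Anari} N. Anari, S. Oveis Gharan, and C. Vinzant, in \emph{Proc. 59th IEEE FOCS} (2018), p. 35.
\bibitem{Alishahi} K. Alishahi and M. Barzegar, arXiv:2006.13923.
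\bibitem{Meszaros} A. M\'esz\'aros, arXiv:1905.11459.
\bibitem{AN} N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier {\bf 57}, 2465 (2007).
\bibitem{Petersen} G. M. Petersen and N. Sandler, Phys. Rev. B {\bf 87}, 195443 (2013).
\bibitem{Pires} J. P. Santos Pires, N. A. Khan, J. M. Viana Parente Lopes, and J. M. B. Lopes dos Santos, Phys. Rev. B {\bf 99}, 205148 (2019).
\bibitem{MW} D. A. Meyer and N. R. Wallach, J. Math. Phys. {\bf 43}, 4273 (2002).
\bibitem{MU} H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. {\bf 60}, 1103 (1988).
\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p. 148.
\bibitem{Lyons} R. Lyons, Publ. Math. IH\'ES {\bf 98}, 167 (2003).
\bibitem{Berta} M. Berta, M. Christandl, R. Colbeck, J. M. Renes, and R. Renner, Nature Phys. {\bf 6}, 659 (2010).
\bibitem{Winter} A. Winter, Commun. Math. Phys. {\bf 347}, 291 (2016).
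\bibitem{Simon83} B. Simon, Commun. Math. Phys. {\bf 89}, 227 (1983), the lattice version of Kotani's theory.
\bibitem{PF} L. Pastur and A. Figotin, \emph{Spectra of Random and Almost-Periodic Operators} (Springer, 1992).
\bibitem{Simon85} B. Simon, Commun. Math. Phys. {\bf 102}, 327 (1985).
\bibitem{Landau} L. J. Landau, J. London Math. Soc. {\bf 61}, 197 (2000).
\bibitem{CP} P. J. Coles and M. Piani, Phys. Rev. A {\bf 89}, 022112 (2014).
\bibitem{AWbook} M. Aizenman and S. Warzel, \emph{Random Operators} (American Mathematical Society, 2015), Ch. 12.
\bibitem{Rainbow} C. M. Langlett, Z.-C. Yang, J. Wildeboer, A. V. Gorshkov, T. Iadecola, and S. Xu, Phys. Rev. B {\bf 105}, L060301 (2022).
\end{thebibliography}

\end{document}
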